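\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}

\begin{document}
\title{Fingering instability and spontaneous pattern formation for a doubly degenerate nutrient taxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ This paper is concerned with the shape of bacterial colonies in the doubly degenerate nutrient taxis system
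\begin{equation*}
\left\{
\begin{aligned}
&u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^2v\nabla v)+\ell uv,\\
&v_t=\Delta v-uv,
\end{aligned}
\right.
\end{equation*}
where $\chi\ge0$ and $\ell>0$. Earlier results show that this system can preserve a pattern present in the initial data. We prove that it also creates patterns. For $\chi=0$, planar fronts with a sharp edge exist precisely when the nutrient level exceeds a critical value. For every $\chi\ge0$, a branch of slow fronts emanates from this value, and these fronts are nonlinearly unstable under transverse perturbations. Finally, in a large circular dish with an arbitrarily low uniform nutrient level, colonies that are arbitrarily close to circular can develop lobes of a fixed depth, which persist as $t\to\infty$. The key step is a comparison principle for the traveling wave equations in which the velocity of the cells is the independent variable.

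\medskip
\noindent{\bf Key words:}\ Chemotaxis; doubly degenerate diffusion; sharp front; Mullins--Sekerka instability; pattern formation

\noindent{\bf\em MSC}:~ 35B36, 35B35, 35C07, 35K65, 92C17

\section{Introduction}

A round drop of \emph{Bacillus subtilis} placed on a nutrient-poor agar plate does not stay round. Its edge becomes wavy, the waves grow into fingers, and the colony ends up with a ramified shape (\cite{Fujikawa,Ohgiwari}). The usual explanation is that a protrusion collects more of the diffusing nutrient than its surroundings and therefore advances faster. This is the mechanism found by Mullins and Sekerka \cite{MullinsSekerka} for solidification fronts.

In order to reproduce these observations, Kawasaki et al.\ \cite{Kawasaki} (for $\chi=0$) and Leyva, M\'alaga and Plaza \cite{Leyva} (for $\chi>0$) introduced the system
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
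u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^2v\nabla v)+\ell uv,\\
v_t=\Delta v-uv
\end{array}\right.
\end{equation}
for the cell density $u$ and the nutrient concentration $v$. The degeneracy at $u=0$ gives the colony a sharp edge, and the degeneracy at $v=0$ immobilizes the cells once the nutrient is used up. Simulations of \eqref{1.1} display branching patterns close to the experimental ones (\cite{Kawasaki,Leyva,BenJacob}).

The analysis of \eqref{1.1} has mostly concerned the no-flux problem in bounded domains. Global weak solutions were constructed for $\chi=0$ in \cite{WCVPDE}, in one dimension in \cite{WTAMS,LiWinkler}, and in two dimensions in \cite{WNARWA,ZhangLi}. Winkler \cite{WUnique} recently proved uniqueness and, in planar convex domains, continuous dependence on the data uniformly in time. In higher dimensions, large data have been treated for weaker taxis terms (\cite{LiJDE,TranYang,DHW,Le}), and by Huang, De-ji, Li and Wang \cite{HDLW} for a three-dimensional variant with indirect consumption.

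Several of these works show that $u$ converges to a limit $u_\infty$ which need not be constant. The typical argument, as in \cite{WCVPDE,DHW,HDLW}, rests on an estimate such as
\begin{equation}\label{1.2}
\|u_\infty-u_0\|_{(W^{1,\infty}(\Omega))^*}\le C\Big\{\int_\Omega v_0\Big\}^{\sigma}.
\end{equation}
If little nutrient is available, then $u_\infty$ is close to $u_0$, and so it is nonconstant if $u_0$ is. This explains why patterns persist, but not how they arise.

The latter question is one about fronts. Traveling waves of \eqref{1.1} with $\chi=0$ were studied without nutrient diffusion in \cite{Satnoianu,MST}. With nutrient diffusion, Malaguti and Sovrano \cite{MalagutiSovrano} obtained a half-line of wave speeds, an upper bound for the threshold speed, and a lower bound when the motility is large. A transition from traveling fronts to diffusion-limited growth has been described in the physics literature by Brezin, Shaffer and Korolev \cite{BSK}. Transverse instability has been investigated by numerical and asymptotic methods for models with nutrient-independent motility (\cite{Kitsunezaki,MvS}), and at the linear level for a free boundary limit of a nondegenerate system (\cite{KPV}). For \eqref{1.1}, the energy estimates in \cite{BMP} suggest that chemotaxis has a stabilizing effect. To our knowledge, no front of \eqref{1.1} has been proved to be transversely unstable, even linearly.

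It is therefore natural to ask whether \eqref{1.1} does what it was designed for: does it break the symmetry of a growing colony? We show that it does, for every strength of taxis. By a \emph{sharp front} with nutrient level $v_+>0$ and speed $s>0$ we mean a distributional solution $(\mathcal U,\mathcal V)(x_1-st)$ of \eqref{1.1} with $\mathcal U^2\in C^1(\R)$ and $0<\mathcal V\in C^2(\R)$ such that
\begin{equation}\label{1.3}
\mathcal U>0\ \hbox{on }(-\infty,0),\quad \mathcal U=0\ \hbox{on }[0,\infty),\quad
(\mathcal U,\mathcal V)(-\infty)=(\ell v_+,0),\quad \mathcal V(+\infty)=v_+.
\end{equation}
The value $\ell v_+$ is dictated by the conservation law for $u+\ell v$. The first result identifies a critical nutrient level.

\begin{theorem}\label{T1}
There is a universal constant $\delta_*\in(\frac12,5)$ such that for all $\ell>0$ the following holds with $v_*:=\sqrt{\delta_*/\ell}$.

{\rm(i)} If $\chi=0$, then a sharp front with nutrient level $v_+$ exists if and only if $v_+>v_*$. The speed of any such front satisfies
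\begin{equation}\label{1.4}
s\le\sqrt{\ell v_+}\,\Big(\frac{v_+}{v_*}-\frac{v_*}{v_+}\Big).
\end{equation}

{\rm(ii)} For each $\chi\ge0$ there is a continuous branch of sharp fronts, one for each sufficiently small speed $s>0$, along which $v_+\to v_*$ as $s\to0$. If $\chi=0$, this branch contains all sharp fronts with $v_+$ sufficiently close to $v_*$.
\end{theorem}

The second result asserts that these slow fronts undergo the Mullins--Sekerka instability in the full nonlinear problem.

\begin{theorem}\label{T2}
Let $\chi\ge0$ and $\ell>0$, and let $(\mathcal U,\mathcal V)$ be a front from Theorem \ref{T1}{\rm(ii)} with sufficiently small speed $s$. Then there exist $k>0$, $\lambda\in(\frac12sk,2sk)$ and $C>0$ with the following property. For each small $\theta>0$, \eqref{1.1} has a bounded continuous weak solution in $\R^2\times(-\infty,0]$, periodic in $x_2$, such that for all $t\le0$
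\begin{equation}\label{1.5}
\|u(\cdot,t)-\mathcal U(x_1-st)\|_{L^\infty(\R^2)}+\|v(\cdot,t)-\mathcal V(x_1-st)\|_{W^{1,\infty}(\R^2)}\le C\theta e^{\lambda t}
\end{equation}
and
\begin{equation}\label{1.6}
\{u(\cdot,t)>0\}=\{x_1<st+h(x_2,t)\},\qquad |h(x_2,t)-\theta e^{\lambda t}\cos kx_2|\le C\theta^2e^{2\lambda t}.
\end{equation}
Moreover, the $L^\infty$ distance from $u(\cdot,t)$ to any function of $x_1$ alone is at least $\theta e^{\lambda t}/C$.
\end{theorem}

Starting this solution at time $-T$ with $T$ large, we see that arbitrarily small perturbations of the front grow into a corrugation of fixed size. For $\chi=0$ this applies to every sharp front whose nutrient level is near $v_*$. The same solutions give instability in all dimensions $n\ge2$.

Below $v_*$ there may be no sharp front to perturb, but the instability survives. The third result shows this for the no-flux problem in a disk $B_R\subset\R^2$, at arbitrarily low nutrient levels. We write $\vartheta$ for the polar angle.

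\begin{theorem}\label{T3}
Let $\ell>0$. There exist positive constants $\theta$, $\theta'$ and $k$, depending only on $\ell$, with the following property. Given $\chi\ge0$ and $\eta>0$, for every sufficiently large integer $m$ one can find $R_0>0$, $\mathcal M>0$, a nonnegative Lipschitz function $u_0$ and a radial function $u_{\rm rad}$ with
\begin{equation}\label{1.7}
B_{R_0-\eta}\subset\{u_0>0\}\subset B_{R_0+\eta},\qquad \|u_0-u_{\rm rad}\|_{L^\infty(\R^2)}\le\eta,
\end{equation}
such that the following holds for all sufficiently large $R$. The no-flux problem for \eqref{1.1} in $B_R$ with the initial data $u_0$ and $v_0\equiv\mathcal M/|B_R|$ has a unique global continuous weak solution. This solution converges uniformly to some $(u_\infty,0)$ as $t\to\infty$, and
\begin{equation}\label{1.8}
\Big\{|x|<\frac mk+\theta\Big(\cos m\vartheta-\frac14\Big)\Big\}\subset\{u_\infty>0\}\subset\Big\{|x|<\frac mk+\theta\Big(\cos m\vartheta+\frac14\Big)\Big\}.
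\end{equation}
Moreover, the $L^\infty$ distance from $u_\infty$ to any radial function is at least $\theta'$.
\end{theorem}

Thus the final colony has $m$ lobes whose depth does not depend on $\eta$. In contrast to \eqref{1.2}, the pattern is produced by the evolution. These theorems describe the onset of fingering. The depth $\theta$ is fixed but small, the initial colony in Theorem \ref{T3} is large and suitably chosen, and we prove nothing about repeated tip splitting or about the stability of fast fronts.

The main difficulty is that neither the front nor its spectrum is explicit, and no scale separation is available inside the front. As $s\to0$, the rescaled fronts converge to a front $(U,W)$ of a quasi-static system. The symmetries of that system lead to the dispersion relation $\lambda=k+O(k^2)$, provided that $(U,W)$ is nondegenerate. We obtain both this nondegeneracy and the threshold in Theorem \ref{T1} by comparing orbits at equal values of the cell velocity $r=-\delta WU'$, where $\delta=\ell v_+^2$. In this parametrization the quantity $H=\delta UW^2$ satisfies
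$$\partial_\delta H>0\quad\hbox{for }0<r<1,\qquad \liminf_{r\to1}\partial_\delta H>0$$
at $\delta=\delta_*$ (Lemmas \ref{L3.4} and \ref{L3.5}). The unstable solution is then constructed as a convergent power series in $e^{\lambda t\pm ikx_2}$, which reduces the free boundary problem to estimates for ordinary differential operators. Expansions of this kind are familiar from Grenier's method \cite{Grenier} and from the parameterization of nonresonant invariant manifolds \cite{CFL}. Finally, the quasi-static solution is transferred to the disk by barriers in the spirit of Fife and McLeod \cite{FifeMcLeod}.

The paper is organized as follows. Section 2 contains the solution concept, the scaling and the local theory of the profile equations. Theorem \ref{T1} is proved in Section 3, Theorem \ref{T2} in Section 4, and Theorem \ref{T3} in Section 5.

\section{Preliminaries}

We use the following notion of solution.

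\begin{definition}\label{D2.1}
Let $\Omega$ be $\R^2$ or a disk. A \emph{continuous weak solution} of \eqref{1.1} is a pair of functions $u\ge0$ and $v>0$, continuous up to the boundary, such that $\nabla u^2\in L^2$ and $\nabla v\in L^\infty$ on bounded subsets of space-time, and such that \eqref{1.1} holds in the sense of distributions. In a disk, the no-flux conditions are imposed by admitting test functions which do not vanish on $\partial\Omega$.
\end{definition}

By \cite[Theorem 1.1]{WUnique}, in a disk there is at most one such solution with given initial data $0\le u_0\in L^\infty(\Omega)$ and $v_0\in W^{1,\infty}(\Omega)$, $v_0>0$ in $\overline\Omega$. This fact is needed only for the word ``unique'' in Theorem \ref{T3}.

Given $v_+>0$, we measure $u$, $v$, $x$ and $t$ in the units $\ell v_+$, $v_+$, $(\ell v_+)^{-1/2}$ and $(\ell v_+)^{-1}$. Then \eqref{1.1} becomes
\begin{equation}\label{2.1}
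u_t=\delta\nabla\cdot(uv\nabla u-\chi v_+u^2v\nabla v)+uv,\qquad v_t=\Delta v-uv,\qquad \delta:=\ell v_+^2,
\end{equation}
and a front of speed $s$ has speed $c:=s/\sqrt{\ell v_+}$. With $v=cw$, $\tau=ct$ and $\beta:=\chi v_+c$ we obtain
\begin{equation}\label{2.2}
u_\tau=\delta\nabla\cdot(uw\nabla u-\beta u^2w\nabla w)+uw,\qquad cw_\tau=\Delta w-uw.
\end{equation}
This system remains meaningful for $c=\beta=0$, and we then call it \emph{quasi-static}. A sharp front is now a solution $(U,W)(\xi)$ with $\xi=x_1-\tau$. Adding the two equations and integrating from $+\infty$ gives
\begin{equation}\label{2.3}
U+\delta UW(U'-\beta UW')+P=1,\qquad P'=UW,\qquad\hbox{where }P:=W'+cW.
\end{equation}
We put $Q:=1-P$ and $\rho:=W'/W$, and we let $\mu=\mu(c)\in(0,1]$ be the positive root of $\mu^2+c\mu=1$. Below, ``smooth'' means of class $C^p$ with $p$ fixed and as large as needed, and $f\asymp g$ means that $f/g$ lies between two positive constants.

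We first describe the solutions of \eqref{2.3} far behind the edge. Center manifolds were used for the same purpose in \cite{MalagutiSovrano,MST}. For the invariant manifold theorems we refer to \cite{HPS}.

\begin{lemma}\label{L2.1}
Let $\delta>0$, $c\ge0$ and $\beta\in\R$. Up to translation, \eqref{2.3} has exactly one positive solution near $-\infty$ with $(U,W)\to(1,0)$. Along it $W'>0$, and $U$ and $\rho$ are smooth functions of $(W,\delta,c,\beta)$ up to $W=0$, with
\begin{equation}\label{2.4}
\rho=\mu+O(W),\qquad U=1-(\mu+c)W+O(W^2).
\end{equation}
\end{lemma}

\begin{proof}
In the variables $(U,W,\rho)$, the system reads
$$\delta UWU'=1-U-W(\rho+c)+\delta\beta U^2W^2\rho,\qquad W'=\rho W,\qquad \rho'=U-c\rho-\rho^2.$$
Consider a solution as in the statement. Since $(e^{c\xi}W')'>0$, a point with $W'\le0$ would force $W'<0$ to its left, contrary to $W(-\infty)=0$. Hence $\rho>0$. The Riccati equation then gives $\rho(-\infty)=\mu$, because otherwise $\rho$ would blow up or change sign as $\xi$ decreases.

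Multiplication by $\delta UW$ gives a polynomial vector field with the line of equilibria $\{U=1,W=0\}$ and the eigenvalues $-1,0,0$. A center manifold at $(1,0,\mu)$ is a graph $U=g(W,\rho)$ with $g(0,\rho)=1$, smooth also in the parameters. As there is no unstable direction, it contains every orbit which converges to $(1,0,\mu)$ backward in time. On this manifold we have, in the variable $\xi$,
$$W'=\rho W,\qquad\rho'=g(W,\rho)-c\rho-\rho^2.$$
Here $(0,\mu)$ is a saddle with eigenvalues $\mu$ and $-c-2\mu$, whose unstable manifold is a smooth graph over $W$. This proves existence, uniqueness and smoothness. The expansion of $U$ follows from $1-U-P=O(W^2)$.
\end{proof}

We call this solution the \emph{rear orbit}. At the edge of the colony there is a one-parameter family of \emph{edge orbits}.

\begin{lemma}\label{L2.2}
For each $W_0>0$, \eqref{2.3} has a solution for small $\xi\le0$, smooth in $(\xi,W_0,\delta,c,\beta)$, with
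$$U(0)=0,\qquad W(0)=W_0,\qquad P(0)=1,\qquad \delta W_0U'(0)=-1.$$
It is the only solution which is positive for small $\xi<0$ and satisfies $(U,W,Q/U)\to(0,W_0,0)$ as $\xi\nearrow0$.
\end{lemma}

\begin{proof}
With $\omega:=Q/U$, the system reads
$$W'=1-U\omega-cW,\qquad U'=-\frac{1-\omega}{\delta W}+\beta UW',\qquad U\omega'=-UW-\omega U'.$$
After multiplication of the vector field by $U$, the point $(U,W,\omega)=(0,W_0,0)$ is an equilibrium with eigenvalues $0$ and $\pm1/(\delta W_0)$. Its strong stable manifold is a graph over $U$ which depends smoothly on $W_0$ and the parameters. On it $U'\ne0$, so $\xi$ is recovered smoothly from $U$. Any solution with the stated limit has $U\asymp|\xi|$, and hence $|W-W_0|+|\omega|=O(U)$. Since $U$ decays exponentially in the new time, such a solution lies on the strong stable manifold.
\end{proof}

If the rear orbit is an edge orbit, we call it \emph{sharp} and extend it to $\xi>0$ by $U=0$ and $W'+cW=1$. For $c>0$ this yields a sharp front.

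\section{The critical nutrient level}

In this section we determine when the rear orbit is sharp. Until Lemma \ref{L3.6} we assume that $\beta=0$. We follow the rear orbit on the maximal interval $(-\infty,\xi_*)$ on which $U>0$ and $P<1$, and we set
\begin{gather*}
r:=1-\frac QU,\qquad H:=\delta UW^2,\qquad D:=H-r(1-r),\qquad q:=-\ln Q,\qquad \alpha:=\frac{W'}{P},\\
B:=2\delta UW'=\frac{2\delta\alpha PQ}{1-r},\qquad \Pi:=\int_{-\infty}^\xi2\delta W'P',\qquad K:=\Pi-H.
\end{gather*}
For $c=0$ we have $\alpha=1$ and $\Pi=\delta P^2$. Direct differentiation using \eqref{2.3} gives
\begin{equation}\label{3.1}
\delta WU'=-r,\quad r'=\frac{WD}{H},\quad H'=W(B-r),\quad q'=\frac{W}{1-r},\quad K'=r(1-r)q'.
\end{equation}

\begin{lemma}\label{L3.1}
On $(-\infty,\xi_*)$ we have $0<r<1$, $U'<0$, $0<W'<1$ and
\begin{equation}\label{3.2}
Q\Pi\le U\Pi\le H<\delta\alpha P^2\le\Pi,\qquad \alpha\le\mu^2.
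\end{equation}
Moreover, $P\to1$ as $\xi\to\xi_*$, and
\begin{equation}\label{3.3}
D=2\mu\sqrt\delta\,r^{3/2}+O(r^2)\qquad\hbox{as }\xi\to-\infty.
\end{equation}
At any point where $D=0$ and $D'\le0$ we have $P>\frac23$.
\end{lemma}

\begin{proof}
By \eqref{2.4}, $r=-\delta W^2\rho\,\frac{dU}{dW}=\delta W^2+O(W^3)$, and thus $D=Hr'/W=2\mu\delta^2W^3+O(W^4)$. This proves \eqref{3.3}. It also shows that $\sqrt r$ is a smooth coordinate near $W=0$, so that \eqref{3.3} may be differentiated with respect to $\delta$ at fixed $r$.

At a zero of $r$ we would have $r'=W>0$. Hence $r>0$, and so $U'<0$ and $Q<U<1$. Also $0<W'\le P<1$. The solution therefore continues as long as $P<1$, and $P'>QW$ forces $P\to1$.

Next, $(e^{c\xi}W^2\rho')'=e^{c\xi}W^2U'<0$ gives $\rho'<0$. This means that $U<\rho(\rho+c)$, which is the inequality $H<\delta\alpha P^2$. It also shows that $\alpha=\rho/(\rho+c)$ is nonincreasing. Consequently $\alpha\le\mu^2$ and $\Pi=\int2\delta\alpha P\,dP\ge\delta\alpha P^2$. Finally,
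\begin{equation}\label{3.4}
H(\xi)=U(\xi)\int_{-\infty}^\xi\frac{\Pi'}{U}\ge U(\xi)\Pi(\xi).
\end{equation}
If $D=0$ and $D'\le0$, then $r'=0$ and $B\le r$. Hence $2\delta\alpha PQ\le r(1-r)=H<\delta\alpha P^2$, that is, $P>\frac23$.
\end{proof}

We say that the rear orbit \emph{overshoots} if $U(\xi_*)>0$, and that it is \emph{trapped} if at some point
\begin{equation}\label{3.5}
r<\tfrac12\qquad\hbox{and}\qquad H+2\delta Q<\tfrac14 .
\end{equation}

\begin{lemma}\label{L3.2}
Exactly one of the following holds: the rear orbit overshoots, it is trapped, or it is sharp. The first two conditions are open in $(\delta,c)\in(0,\infty)\times[0,\infty)$, and every sharp front comes from a sharp orbit. The orbit is trapped if $\delta\le\frac14$ or $c\ge2\sqrt\delta$. It overshoots if $c=0$ and $\delta\ge5$.
\end{lemma}

\begin{proof}
Openness follows from continuous dependence, since an overshooting orbit crosses $P=1$ transversally at a regular point of \eqref{2.3}. We note that $H+2\delta Q$ is decreasing, by \eqref{3.1} and $W'<1$. Also, if $U(\xi_*)=0$, then $H\to0$ by \eqref{3.4} and dominated convergence.

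If \eqref{3.5} holds at one point, then $H<\frac14$ afterwards, so $r$ cannot reach $\frac12$. Thus $U<2Q\to0$. Moreover $q'\le2W$ and $q\to\infty$, so that $\xi_*=\infty$. A trapped orbit therefore does not overshoot, is not sharp, and does not come from a sharp front.

Suppose that the orbit neither overshoots nor is trapped. Then $H+2\delta Q<\frac14$ from some point $\xi_1$ on, and hence $r\ge\frac12$ there. It follows that $(\ln W)'\le1/W\le-2\delta U'$, and so
\begin{equation}\label{3.6}
W(\xi_1)\le W\le W(\xi_1)e^{2\delta U(\xi_1)}\qquad\hbox{on }[\xi_1,\xi_*).
\end{equation}
Hence $-U'$ is bounded below by a positive constant there, and $\xi_*<\infty$. Since $Q=\int_\xi^{\xi_*}UW\le CU\cdot(\xi_*-\xi)$, Lemma \ref{L2.2} shows that the orbit is sharp.

If $\delta\le\frac14$ or $c\ge2\sqrt\delta$, then $H<\frac14$ everywhere, by \eqref{3.2} or by $cW<1$. Thus $r<\frac12$ everywhere and $U,H\to0$, so the orbit is trapped. If $c=0$, then $r<P$ and $\delta W^2\ge\Pi=\delta P^2$ give $\frac{d}{dP}U^2=-\frac{2r}{\delta W^2}\ge-\frac2{\delta P}$. Since $U>\frac34$ for $P\le\frac14$, we obtain
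\begin{equation}\label{3.7}
U^2\ge\frac9{16}-\frac{2\ln4}{\delta},
\end{equation}
and the right-hand side is positive for $\delta\ge5$.
\end{proof}

We can now define
$$\delta_*:=\inf\{\delta_0>0:\ \hbox{for $c=0$ the rear orbit overshoots whenever }\delta>\delta_0\}.$$
The rear orbit with $(\delta,c)=(\delta_*,0)$ will be called \emph{critical}.

\begin{lemma}\label{L3.3}
The critical orbit is sharp, and $D>0$ along it. Moreover, $\frac12<\delta_*<5$.
\end{lemma}

\begin{proof}
By Lemma \ref{L3.2}, $\frac14<\delta_*<5$ and the critical orbit is sharp. Since $r'<W$, we have $\delta_*=K(\xi_*)=\int Wr>\int rr'=\frac12$.

Let $c=0$. We claim that if $D\ge0$ along an orbit, then $D>0$. At a zero of $D$ we would have $D'=0$, and hence $r'=r''=0$, $B=r$ and $P>\frac23$. Then
$$D''=WB'=\frac{2\delta W(1-2P)P'}{1-r}<0,$$
which is impossible.

For $\delta>\delta_*$ the orbit extends regularly to $P=1$, where $D=H>0$, and a first zero of $D$ can only occur for $P>\frac23$. So the set of $\delta\in(\delta_*,\infty)$ for which $D>0$ throughout is open, and by the claim it is closed. It contains $\delta=10$, because then \eqref{3.7} gives $U>\frac12$, and thus $H\ge U\delta P^2>\frac14$ for $P>\frac23$. Hence it is all of $(\delta_*,\infty)$. Letting $\delta\searrow\delta_*$ and using the claim once more completes the proof.
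\end{proof}

Along the critical orbit, $r$ therefore increases from $0$ to $1$. We regard all quantities on it as functions of $r$ and mark them by a star. The next lemma is the announced comparison principle.

\begin{lemma}\label{L3.4}
If $c\ge0$ and $\delta\mu(c)^2<\delta_*$, then the rear orbit is not sharp.
\end{lemma}

\begin{proof}
We evaluate the starred functions at $r=r(\xi)$. By \eqref{3.3}, $H<H_*$ near $-\infty$. As long as this inequality persists, $\Theta:=\frac{D/H}{D_*/H_*}$ is less than $1$. With $E:=q-q_*$, we then obtain from \eqref{3.1} that
\begin{gather}
E'=\frac{W(1-\Theta)}{1-r}>0,\qquad (K-K_*)'=r(1-r)E',\label{3.8}\\
(H_*-H)'=W\big\{B_*-B+(r-B_*)(1-\Theta)\big\}.\label{3.9}
\end{gather}
In particular $E>0$, that is, $P>P_*$.

Suppose that $H=H_*$ for the first time at $\xi_1$. We claim that at this point
\begin{equation}\label{3.10}
\delta\alpha PQ<\delta_*P_*Q_*.
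\end{equation}
This means that $B<B_*$. Since $\Theta(\xi_1)=1$, it contradicts \eqref{3.9}.

Assume first that $D>0$ on $(-\infty,\xi_1)$, so that $r$ is increasing there. On this interval $r(1-r)<H_*<\delta_*P_*^2$, and the last expression is largest at $\xi_1$. Integrating \eqref{3.8} and using \eqref{3.2}, we find at $\xi_1$ that
$$\delta\alpha P^2\le H+K\le H_*+K_*+\delta_*P_*^2E=\delta_*P_*^2(1+E)\le\delta_*P_*^2\,\frac{Q_*}{Q}.$$
As $P>P_*$, this gives \eqref{3.10}.

Otherwise $D$ has a zero before $\xi_1$, and then $P>\frac23$ by Lemma \ref{L3.1}. If $P_*\ge\frac13$, then $PQ<P_*Q_*$, and \eqref{3.10} follows from $\delta\alpha<\delta_*$. If $P_*<\frac13$, then by \eqref{3.2}
$$\delta_*P_*Q_*>2\delta_*P_*^2>2H_*=2H\ge2\delta\alpha P^2Q>\delta\alpha PQ.$$

Thus $H<H_*$ along the whole orbit. If the orbit were sharp, then $r\to1$ and $H_*-H\to0$ at its end. But near the end $P>P_*>\frac12$, so that $B<B_*<r$. By \eqref{3.9}, the positive function $H_*-H$ is increasing there, a contradiction.
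\end{proof}

The infinitesimal version of this argument gives the nondegeneracy on which the rest of the paper depends. We place the edge of the critical orbit at $\xi=0$. Let $(a_*,b_*):=\delta\partial_\delta(U,W)$ be the derivative of the rear orbits with $c=0$ at $\delta=\delta_*$, taken at fixed $\xi$ with any smooth choice of the translations. By Lemma \ref{L2.1}, $a_*$, $b_*$ and $b_*'$ are $O(e^\xi)$ as $\xi\to-\infty$. With
$$\mathcal L(a,b):=a+\delta W(Ua)'+\delta UU'b+b',$$
we have
\begin{equation}\label{3.11}
\mathcal L(a_*,b_*)=-\delta UWU',\qquad b_*''=Ub_*+Wa_*\qquad\hbox{on }(-\infty,0).
\end{equation}

\begin{lemma}\label{L3.5}
The function $a_*$ is not Lipschitz continuous up to $\xi=0$.
\end{lemma}

\begin{proof}
Let a dot denote $\delta\partial_\delta$ at fixed $r\in(0,1)$, evaluated at $\delta_*$. With $M:=H/D$, \eqref{3.1} gives
$$H_r=(B-r)M,\qquad q_r=\frac M{1-r},\qquad K_r=r(1-r)q_r,\qquad \dot M=-\frac{r(1-r)}{D^2}\dot H .$$
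By \eqref{3.3}, $\dot H>0$ for small $r$. Also, $\dot q$ and $\dot K$ vanish at $r=0$.

Suppose that $\dot H>0$ on $(0,r)$. Then $\dot q_r<0$ there. At the point $r$ we therefore have $\dot P=Q\dot q<0$ and, as in the previous proof, $\dot K\ge\delta P^2\dot q$. Differentiating $\delta P^2=H+K$ yields $1+2\dot P/P\ge\dot q$. Consequently
$$\frac{\dot B}B=1+\frac{\dot P}P-\dot q\ge-\frac{\dot P}{P}>0.$$
Now $\dot H_r=\dot BM+(B-r)\dot M$. This shows that $\dot H$ has no first zero, and that it increases near $r=1$, where $B<r$. Hence
\begin{equation}\label{3.12}
\liminf_{r\to1}\dot H>0 .
\end{equation}

Assume that $a_*$ is Lipschitz up to $0$. Changing the translations adds a multiple of $(U',W')$ to $(a_*,b_*)$, so we may assume that $a_*(0)=0$. Then \eqref{3.11} gives $b_*'(0)=0$ and $b_*'=O(\xi^2)$. The variations of $H$ and $r$ at fixed $\xi$ are
$$H+\delta W^2a_*+2\delta UWb_*=O(\xi)\qquad\hbox{and}\qquad \frac{b_*'}U+\frac{Qa_*}{U^2}=O(\xi).$$
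Since $H'$ is bounded and $r'(0)=W(0)/2>0$, it follows that $\dot H\to0$ as $r\to1$. This contradicts \eqref{3.12}.
\end{proof}

The critical orbit can now be continued to positive speeds and to nonzero taxis.

\begin{lemma}\label{L3.6}
There is a smooth function $\delta(c,\beta)$, defined for small $c\ge0$ and $|\beta|$, with $\delta(0,0)=\delta_*$ and such that the rear orbit with $\delta=\delta(c,\beta)$ is sharp. The profiles depend smoothly on $(c,\beta)$ and satisfy $U'<0$ on $(-\infty,0]$. Every sharp orbit with $\beta=0$ and $(\delta,c)$ near $(\delta_*,0)$ belongs to this family.
\end{lemma}

\begin{proof}
Fix a small $U_1>0$. Let $\mathbf x(\delta,c,\beta)$ and $\mathbf y(W_0,\delta,c,\beta)$ be the values of $(W,P)$ at which the rear orbit and the edge orbit cross $U=U_1$. They agree for the critical orbit, and $\partial_{W_0}\mathbf y\ne0$ because $U_1$ is small.

Suppose that the Jacobian of $\mathbf x-\mathbf y$ with respect to $(\delta,W_0)$ is singular there. Then $\frac d{d\delta}(\mathbf x-\mathbf y)=0$ at $\delta_*$ for some smooth choice $W_0=W_0(\delta)$. Translate both families so that they cross $U=U_1$ at the same fixed $\xi$. Their $\delta$-derivatives solve the same linear system with the same data, and hence coincide. The derivative of the edge orbits is smooth up to $\xi=0$, which contradicts Lemma \ref{L3.5}.

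The implicit function theorem now gives the family, together with uniqueness for $(\delta,W_0)$ near the critical values. For a sharp orbit with $\beta=0$ and $(\delta,c)$ near $(\delta_*,0)$, the value $W_0$ is automatically near the critical one. This follows from continuous dependence and from \eqref{3.6}, applied at a point where $U$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\chi=0$. If $v_+>v_*$, then $\delta>\delta_*$. The rear orbit overshoots for $c=0$ and is trapped for $c=2\sqrt\delta$, so it is sharp for some $c$ in between. Conversely, a sharp front has $c>0$, and Lemma \ref{L3.4} gives $1>\mu\ge\sqrt{\delta_*/\delta}=v_*/v_+$. Since $c=1/\mu-\mu$, this proves (i).

For $\chi\ge0$ and small $c$, the equation $\delta=\delta(c,\chi c\sqrt{\delta/\ell})$ has a unique solution near $\delta_*$, which is smooth in $c$. This gives the branch in (ii), which can be parametrized by $s=c\sqrt{\ell v_+}$. The last assertion follows from \eqref{1.4} and Lemma \ref{L3.6}.
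\end{proof}

\section{Transverse instability}

We now study the branch just constructed, including its quasi-static endpoint $c=0$. The scaling
\begin{equation}\label{4.1}
(u,w)\mapsto(\sigma^2u,\sigma w)(\sigma x,\sigma\tau),\qquad(\delta,\beta,c)\mapsto(\sigma^{-4}\delta,\sigma^{-1}\beta,\sigma c)
\end{equation}
preserves \eqref{2.2}. We apply it with $\sigma=1/\mu(c)$ and keep the notation. This has no effect for $c=0$, and it makes the decay rate of $W$ independent of $c$. Put $I:=(-\infty,0]$, $J:=(-\infty,1]$ and $d:=\delta UW$. On $I$, the profiles are then smooth functions of $(e^\xi,c)$. Uniformly for small $c\ge0$ we have
$$U-U'\asymp1\ \hbox{on }I,\qquad W\asymp W'\asymp e^\xi\ \hbox{on }J,\qquad d(0)=0,\qquad d'(0)=-1.$$

We write $y:=x_2$ and linearize \eqref{2.2} at $(U,W)$ in the direction $(a,b)(\xi)e^{\lambda\tau+iky}$, where $\lambda,k\ge0$ and $a=0$ for $\xi>0$. The result is
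\begin{equation}\label{4.2}
\cA a=p_0a+\cC b\ \hbox{ on }I,\qquad \cB b=-Wa\ \hbox{ on }J,\qquad b'(1)+\nu b(1)=0,
\end{equation}
where
\begin{align*}
\cA a&:=(\lambda+M_0e^\xi+k^2d)a-da''-pa',\\
\cB b&:=(c\lambda+k^2+U)b-b''-cb',\\
\cC b&:=\delta\big(UU'b-\beta U^2(Wb)'\big)'+\delta\beta k^2U^2Wb+Ub,\\
p&:=1+2\delta WU'+\delta UW'-2\delta\beta UWW',\\
p_0&:=M_0e^\xi+\delta(WU'-2\beta UWW')'+W.
\end{align*}
Thus $p(0)=-1$ and $|p-1|+|p_0|=O(e^\xi)$. The term $M_0e^\xi a$ has been added to both sides, with $M_0$ so large that $M_0e^\xi\ge|p-1|+d$. In the boundary condition,
$$\nu:=\frac c2+\sqrt{\frac{c^2}4+c\lambda+k^2},$$
which means that $b$ continues as the solution $b(1)e^{-\nu(\xi-1)}$ for $\xi>1$.

Let $L_\gamma$ be the space with norm $\|f\|_\gamma:=\|e^{-\gamma\xi}f\|_{L^\infty}$, on $I$ or on $J$. Let $X_\gamma$ consist of all $a$ with $a,a',da''\in L_\gamma(I)$, and put
$$\|a\|_{\gamma,\lambda,k}:=\lambda\|a\|_\gamma+\|a'\|_\gamma+\|da''\|_\gamma+k\|da'\|_\gamma+k^2\|da\|_\gamma .$$
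The operator $\cA$ degenerates at both ends of $I$, and it needs no boundary condition at either of them.

\begin{lemma}\label{L4.1}
Let $|\gamma|\le\frac14$. If $\lambda>\gamma$, then $\cA:X_\gamma\to L_\gamma$ is an isomorphism. If $\lambda\ge1$ and $0\le k\le2\lambda$, then $\|a\|_{\gamma,\lambda,k}\le C\|\cA a\|_\gamma$, with $C$ independent of $\gamma,\lambda,k$ and $c$.
\end{lemma}

\begin{proof}
After conjugation by $e^{\gamma\xi}$, we have to solve
$$(g+k^2d)a-da''-\tilde pa'=f$$
in the supremum norm $\|\cdot\|$. Here $\lambda-\gamma\le g\le\lambda+C$ and $\tilde p=p+2\gamma d$. For $\Theta:=C+|\xi|-\ln|\xi|$, the function $d\Theta''+\tilde p\Theta'$ is bounded, because $d+\tilde p|\xi|=O(\xi^2)$ at $0$. So for large $C$, $\Theta$ is a positive supersolution which tends to infinity at both ends. Hence the maximum principle holds for bounded solutions. It gives uniqueness and $(\lambda-\gamma)\|a\|\le\|f\|$.

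Next we claim that
\begin{equation}\label{4.3}
\|a'\|+\|da''\|\le C\|da''+\tilde pa'\|\qquad\hbox{for all }a\in X_0.
\end{equation}
Regard $da''+\tilde pa'=F$ as a first-order equation for $a'$. Its homogeneous solution $\exp(-\int\tilde p/d)$ is unbounded at both ends. Integration from the respective end therefore gives $|a'|\le2\|F\|$ near $-\infty$, where $\tilde p\ge\frac12$, and near $0$, where $\tilde p\le-\frac12$. On the remaining compact interval $d$ is positive and Gronwall's lemma applies. The same proof gives \eqref{4.3} on $[-L,-1/L]$ for functions with $a'=0$ at both ends. Solving the Neumann problem on these intervals and letting $L\to\infty$, we obtain a solution in $X_0$.

Now let $\lambda\ge1$ and $k\le2\lambda$, and set $\omega:=(C_1\lambda+k^2d)^{-1}$. If $C_1$ is large, then $|d\omega''+\tilde p\omega'|\le Ck^2\omega^2\le\frac12$. Since
$$|(C_1\lambda+k^2d)a-da''-\tilde pa'|\le C\|f\|,$$
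the maximum principle gives $|a|\le C\|f\|\omega$. Hence $k^2\|da\|\le C\|f\|$, and \eqref{4.3} bounds $a'$ and $da''$. The bound for $k\|da'\|$ follows from $\|(da)'\|^2\le4\|da\|\|(da)''\|$ and $k\|a\|\le C\|f\|$.
\end{proof}

For the nutrient we need an estimate which remains valid for $c=k=0$. Put $n:=(1+c\lambda+k^2)^{1/2}$, and note that $n\asymp1+\nu$.

\begin{lemma}\label{L4.2}
Let $0<|\gamma|\le\frac14$ and $\gamma':=\min\{1,1+\gamma\}$. For $g\in L_{1+\gamma}(J)$ and $g_0\in\R$, the problem $\cB b=g$, $b'(1)+\nu b(1)=g_0$ has a unique solution in $L_{\gamma'}(J)$, and
$$n^2\|b\|_{\gamma'}+n\|b'\|_{\gamma'}+\|b''\|_{\gamma'}\le C(\gamma)\big(\|g\|_{1+\gamma}+n|g_0|\big).$$
\end{lemma}

\begin{proof}
For $\psi:=b/W$ the problem reads
$$(n^2-1)\psi-\psi''-(c+2\rho)\psi'=g/W,\qquad \psi'+(\rho+\nu)\psi=g_0/W\ \hbox{ at }\xi=1.$$
Define $\Psi_\gamma$ by
$$\Psi_\gamma'(\xi)=-\frac{1}{e^{c\xi}W(\xi)^2}\int_{-\infty}^\xi e^{(c+\gamma)\xi'}W(\xi')^2\,d\xi',\qquad(\Psi_\gamma'+\rho\Psi_\gamma)(1)=1.$$
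Then $\Psi_\gamma\asymp1+e^{\gamma\xi}$ and $-\Psi_\gamma''-(c+2\rho)\Psi_\gamma'=e^{\gamma\xi}$. Applied to $\Psi_\gamma$, the interior operator is thus at least $n^2e^{\gamma\xi}/C$, and the boundary operator is at least $n/C$. The faster growing supersolution $\Psi_{-1/2}$ yields uniqueness. Solving on $[-L,1]$ with $\psi(-L)=0$ and letting $L\to\infty$ gives a solution with
$$|\psi|\le C\big(n^{-2}\|g\|_{1+\gamma}+n^{-1}|g_0|\big)\Psi_\gamma.$$
The derivatives are estimated from the equation, by interpolation on intervals of length $1/n$.
\end{proof}

Let $\cG a$ denote the solution for $g=-Wa$ and $g_0=0$. Then \eqref{4.2} is equivalent to $Ta=0$, where
$$T=T(\lambda,k,c):=\cA-\cK,\qquad \cK a:=p_0a+\cC\cG a.$$

\begin{lemma}\label{L4.3}
For $|\gamma|\le\frac14$ and $\lambda>\gamma$, the operator $T:X_\gamma\to L_\gamma$ is Fredholm of index zero, and its kernel does not depend on $\gamma$. There are constants $\Lambda$ and $C$, independent of $c$, such that
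\begin{equation}\label{4.4}
\|a\|_{\gamma,\lambda,k}\le C\|Ta\|_\gamma\qquad\hbox{whenever }\lambda\ge\Lambda\hbox{ and }0\le k\le2\lambda.
\end{equation}
As an operator from $X_{-1/4}$ to $L_{-1/4}$, $T$ is continuous in $(\lambda,k,c)$, and so is $\partial_\lambda T$ for $k>0$. For $c=0$ it extends analytically to a neighborhood of $\{\lambda\ge0,\,k\ge0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{L4.2}, $\|\cK a\|_{3/4}\le C\|a\|_{-1/4}$, uniformly in the parameters. For $a\in X_\gamma$, the equation for $\cG a$ shows that $\cK a$ is also Lipschitz on compact subsets of $I$. So $\cK:X_\gamma\to L_\gamma$ is compact, and the first two assertions follow from Lemma \ref{L4.1}. So does \eqref{4.4}, because $\|\cK a\|_\gamma\le C\lambda^{-1}\|a\|_{\gamma,\lambda,k}$.

The space $X_\gamma$ does not depend on $c$, since $d/(e^\xi(1-e^\xi))$ is a positive smooth function of $(e^\xi,c)$. For $\gamma=-\frac14$, the boundary value problem in Lemma \ref{L4.2} is an isomorphism between fixed spaces. The dependence of $T$ on the parameters is therefore that of the coefficients and of $\nu$. For $c=0$ we have $\nu=k$.
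\end{proof}

The nondegeneracy proved in Lemma \ref{L3.5} enters through the following statement.

\begin{lemma}\label{L4.4}
Let $\lambda=k=c=0$. Suppose that $a\in X_{-1/4}$ and $b,b'\in L_{3/4}(J)$, and that $(a,b)$ solves the two differential equations in \eqref{4.2}. Then $(a,b)$ is a multiple of $(U',W')$. In particular, $b'(1)=0$.
\end{lemma}

\begin{proof}
The equations say that $b''=Ub+Wa$ and that $\mathcal L(a,b)$ equals a constant $A$ on $I$.

We first consider solutions on $(-\infty,0)$ with $A=0$, assuming only the stated bounds for $a$, $b$ and $b'$ near $-\infty$. We have $da'+(1+\delta WU')a=-\delta UU'b-b'$, and the homogeneous solution grows doubly exponentially as $\xi\to-\infty$. Let $S(\xi)$ be the supremum of $e^{-3\xi'/4}(|b|+|b'|)(\xi')$ over $\xi'\le\xi$. Near $-\infty$ we obtain $|a|\le Ce^{3\xi/4}S$, and hence $|b''-b|\le Ce^{7\xi/4}S$. It follows that
$$b(\xi)=b_\infty e^\xi+\int_{-\infty}^\xi\sinh(\xi-\xi')\,(b''-b)(\xi')\,d\xi'$$
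for some $b_\infty\in\R$. If $b_\infty=0$, then $S\le Ce^\xi S$, and the solution vanishes. So all these solutions are multiples of $(U',W')$.

Next, differentiating the scaling \eqref{4.1} at $\sigma=1$ shows that $(a_1,b_1):=(2U+\xi U',W+\xi W')$ satisfies
$$\mathcal L(a_1,b_1)=2+4\delta UWU',\qquad b_1''=Ub_1+Wa_1.$$
By \eqref{3.11} and the first step, $(a,b)-\frac A2\{(a_1,b_1)+4(a_*,b_*)\}$ is a multiple of $(U',W')$. Since $a$, $a_1$ and $U'$ are Lipschitz up to $0$, Lemma \ref{L3.5} forces $A=0$.
\end{proof}

We can now find an unstable eigenvalue whose harmonics are not eigenvalues.

\begin{lemma}\label{L4.5}
There exist $k\in(0,\frac18)$ and $c_0>0$ such that for each $c\in[0,c_0]$ one can find $\lambda\in(\frac k2,2k)$ with the following properties.

{\rm(i)} $T(\lambda,k,c)a=0$ for some $a$ with $a(0)\neq0$.

{\rm(ii)} $T(j\lambda,mk,c)$ is invertible for all integers $j\ge2$ and $0\le m\le j$.
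\end{lemma}

\begin{proof}
We work in $X_{-1/4}$ and first let $c=0$. By Lemma \ref{L4.4}, the kernel of $T_0:=T(0,0,0)$ is spanned by $U'$, and $\cG U'=W'$. At this parameter value the profile equations read
$$\cB W=0,\qquad\cC W=-U',\qquad W'(1)=1.$$
If $T_0a=U'$, then $(a,b):=(a,\cG a-W)$ would solve the differential equations in \eqref{4.2} with $b'(1)=-1$. This is excluded by Lemma \ref{L4.4}. So $\partial_\lambda T\,U'=U'$ is not in the range of $T_0$, and $\lambda=0$ is a simple eigenvalue.

The implicit function theorem, applied to $(a,\lambda)\mapsto(Ta,\,a(0)-U'(0))$, gives an analytic eigenvalue $\lambda(k)$ for $|k|<k_0$, with an eigenfunction satisfying $a(0)\ne0$. By simplicity, it is the only eigenvalue near $0$. Differentiating the condition $b'(1)+kb(1)=0$ at $k=0$ gives $\partial_k\cG\,U'=-W$. Hence $\partial_kT\,U'=\cC W=-U'$, so that $(\lambda'(0)-1)U'$ lies in the range of $T_0$. We conclude that
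\begin{equation}\label{4.5}
\lambda(k)=k+O(k^2).
\end{equation}
We decrease $k_0$ so that $k_0<\frac18$ and $\frac k2<\lambda(k)<2k$ on $(0,k_0)$.

An analytic family of Fredholm operators of index zero on an interval is either nowhere invertible or invertible outside a discrete set (\cite[Section XI.8]{GGK}). Fix $j\ge2$ and $0\le m\le j$, and suppose that $T(j\lambda(k),mk,0)$ is invertible for no $k\in(0,k_0)$. Then $j\lambda(k)=\lambda(mk)$ for small $k$. Comparing Taylor coefficients gives first $m=j$ and then $\lambda(k)\equiv k$. So $T(k,k,0)$ fails to be invertible for all small $k>0$, and therefore for all $k>0$. This contradicts \eqref{4.4}. Hence (ii) holds at $c=0$ for all but countably many $k\in(0,k_0)$.

Fix such a $k$. The implicit function theorem continues the eigenvalue and its eigenfunction to small $c>0$. By \eqref{4.4}, only finitely many of the conditions in (ii) have to be checked, and these persist by continuity.
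\end{proof}

The next lemma turns this eigenfunction into an exact solution.

\begin{lemma}\label{L4.6}
Let $c\in[0,c_0]$, let $k$ and $\lambda$ be as in Lemma \ref{L4.5}, and put $\gamma:=\lambda/2$. There is $C_0>0$ such that for each small $\theta>0$, \eqref{2.2} has a weak solution for $\tau\le0$ with the following properties. It is $\frac{2\pi}k$-periodic in $y$, $u$ is Lipschitz, $\nabla^2u^2$ is locally bounded, $w>0$, and
\begin{gather}
\{u>0\}=\{x_1<\tau+h(y,\tau)\},\qquad|h-\theta e^{\lambda\tau}\cos ky|\le C_0\theta^2e^{2\lambda\tau},\label{4.6}\\
|u-U(x_1-\tau)|+|w-W(x_1-\tau)|+|\nabla(w-W(x_1-\tau))|\le C_0\theta e^{\lambda\tau},\label{4.7}\\
C_0u\ge\min\{1,\tau+h-x_1\}\quad\hbox{and}\quad C_0(u-u_{x_1})\ge1\qquad\hbox{in }\{u>0\}.\label{4.8}
\end{gather}
If $c=0$, then uniformly for $\tau$ in bounded sets,
\begin{equation}\label{4.9}
\begin{aligned}
|u-1|+|\nabla u|+|u_\tau|+e^{x_1}|\nabla^2u^2|&\le Ce^{\gamma x_1}&&\hbox{in }\{u>0\},\\
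w+|\nabla w|+|\nabla^2w|+|w_\tau|&\le Ce^{x_1}&&\hbox{for }x_1\le5,\\
|\tilde w|+|\nabla\tilde w|+|\nabla^2\tilde w|+|\tilde w_\tau|&\le Ce^{-kx_1}&&\hbox{for }x_1\ge2,
\end{aligned}
\end{equation}
where $\tilde w:=w-x_1-w_\infty(\tau)$ with some smooth function $w_\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1. Coordinates and spaces.} We describe both the position of the edge and the density by a single unknown $\phi(\xi,y,\tau)$, $\xi\in I$. Let $\Phi:=\phi$ for $\xi\le0$ and $\Phi:=\zeta(\xi)\phi(0,y,\tau)$ for $\xi>0$, where $\zeta$ is smooth, $\zeta(0)=1$, and $\zeta=0$ on $[\frac12,\infty)$. We set
$$x_1=\tau+\xi+\Phi,\qquad u=U(\xi)(1+\Phi),\qquad w=W(\xi)+\psi .$$
With $\cJ:=1+\Phi_\xi$, the derivatives with respect to $x_1$, $y$ and $\tau$ become
$$D_1=\cJ^{-1}\partial_\xi,\qquad D_2=\partial_y-\Phi_yD_1,\qquad D_0=\partial_\tau-(1+\Phi_\tau)D_1.$$

Let $\bL_\kappa$ be the space of real-valued series
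$$f=\sum_{j\ge0}\sum_{|m|\le j}f_{jm}(\xi)e^{j\lambda\tau+imky}\qquad\hbox{with}\qquad\sum\|f_{jm}\|_\kappa<\infty.$$
Multiplication is bounded from $\bL_\kappa\times\bL_{\kappa'}$ to $\bL_{\kappa+\kappa'}$. In particular, $\bL_0$ is a Banach algebra. Let $n_{jm}$ and $\nu_{jm}$ be the values of $n$ and $\nu$ at $(j\lambda,|m|k)$. The spaces $\bX$ (on $I$) and $\bY$ (on $J$) consist of the series without a term $j=0$ for which the norms
$$\|\phi\|_\bX:=\sum\|\phi_{jm}\|_{\gamma,j\lambda,|m|k},\qquad\|\psi\|_\bY:=\sum[\psi_{jm}]_{n_{jm}}$$
are finite, where
$$[b]_n:=n\|b\|_1+\|b'\|_1+n^2\|Ub\|_\gamma+n\|Ub'\|_\gamma+\|Ub''\|_\gamma.$$
Norms containing the factor $U$ are taken on $\xi<0$. For $\xi>1$ we continue $\psi_{jm}$ as $\psi_{jm}(1)e^{-\nu_{jm}(\xi-1)}$. Because $|m|\le j$, the functions $\Phi,\Phi_\xi,\Phi_y,\Phi_\tau$ belong to $\bL_\gamma$. So do the second derivatives of $\phi$ in $(\xi,y)$ after multiplication by $Ue^\xi\asymp d$.

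\emph{Step 2. The nutrient equation.} We use the identity
$$\cJ(D_1F_1+D_2F_2)=\partial_\xi(F_1-\Phi_yF_2)+\partial_y(\cJ F_2).$$
After multiplication by $\cJ$, the second equation in \eqref{2.2} becomes
\begin{equation}\label{4.10}
c\psi_\tau-c\psi_\xi-\psi_{\xi\xi}-\psi_{yy}+U\psi=\partial_\xi f+g,
\end{equation}
where
\begin{align*}
f&:=D_1w-w_\xi-\Phi_yD_2w,\\
g&:=\partial_y(\Phi_\xi w_y-\Phi_yw_\xi)+c(\Phi_\tau w_\xi-\Phi_\xi w_\tau)+(U-\cJ u)w.
\end{align*}
Both expressions are linear in $w$, vanish for $\xi\ge\frac12$, and contain $\Phi$ or one of its derivatives in each term. For small $\phi$ the product rule therefore gives
\begin{equation}\label{4.11}
\sum\Big(\|f_{jm}\|_{1+\gamma}+n_{jm}^{-1}\|g_{jm}\|_{1+\gamma}+\|U(f_{jm}'+g_{jm})\|_\gamma\Big)\le C\|\phi\|_\bX(1+\|\psi\|_\bY).
\end{equation}
Indeed, in the second sum the factor $n_{jm}^{-1}$ absorbs the outer derivative $\partial_y$. It also handles $c\Phi_\xi\psi_\tau$, since a mode $(j',m')$ of $\psi$ contributes only to modes with $j\ge j'$, and then $cj'\lambda/n_{jm}\le n_{j'm'}$. In the third sum we carry out the differentiations. Each second derivative of $\phi$ is multiplied by $U$ and by $w_\xi$ or $w_y$, which lie in $\bL_1$. Each second derivative of $\psi$, and also $c\psi_\tau$, is multiplied by $U$.

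For a single mode, \eqref{4.10} is the problem $\cB b=f'+g$ with $b'(1)+\nu b(1)=0$. We claim that
\begin{equation}\label{4.12}
[b]_n\le C\big(\|f\|_{1+\gamma}+n^{-1}\|g\|_{1+\gamma}+\|U(f'+g)\|_\gamma\big).
\end{equation}
Let $b_0(\xi):=-\int_{-\infty}^\xi e^{-n(\xi-\xi')}f(\xi')\,d\xi'$. Then $n\|b_0\|_{1+\gamma}+\|b_0'\|_{1+\gamma}\le C\|f\|_{1+\gamma}$ and
$$\cB(b-b_0)=g-(n^2-1+U)b_0-(n-c)b_0'.$$
Lemma \ref{L4.2}, applied to $b-b_0$, gives existence and uniqueness and bounds $n\|b\|_1+\|b'\|_1$. Next, $Ub$ vanishes at $\xi=0$ and satisfies
$$n^2Ub-(Ub)''=U(f'+g)+O(|b|+|b'|)\qquad\hbox{on }I.$$
Comparison with multiples of $e^{\gamma\xi}$ bounds $n^2\|Ub\|_\gamma$. The equation and interpolation then bound the other two terms in $[b]_n$. This proves \eqref{4.12}.

By \eqref{4.11}, \eqref{4.12} and a Neumann series, \eqref{4.10} has a unique solution $\psi=\psi[\phi]\in\bY$ for each small $\phi\in\bX$. It depends analytically on $\phi$, and $\psi[0]=0$.

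\emph{Step 3. The cell equation.} With $w=W+\psi[\phi]$, it remains to solve
$$\mathcal F(\phi):=D_0u-\delta\sum_{i=1}^2D_i(uwD_iu-\beta u^2wD_iw)-uw=0\qquad\hbox{for }\xi<0.$$
Second derivatives of $\phi$ and $\psi$ enter linearly, and always with the factor $Uw$. Each remaining term contains one of the factors $w,w_\xi,w_y,U',\phi_\xi,\phi_\tau$, all of which lie in $\bL_\gamma$, and its other factors lie in $\bL_0$. So $\mathcal F$ is an analytic map from a neighborhood of $0$ in $\bX$ to $\bL_\gamma$, and $\mathcal F(0)=0$.

To first order, the perturbations of $u$ and $w$ at a fixed point $x$ are
$$a=(U-U')\phi\qquad\hbox{and}\qquad b=\psi-W'\Phi$$
(the good unknowns of \cite{Alinhac}). The linearization of \eqref{4.10} has $f=-\Phi_\xi W'$ and $g=(c\Phi_\tau-\Phi_{yy})W'-(\Phi+\Phi_\xi)UW$. Using $W''+cW'=UW$, one finds that it is exactly $\cB b=-Wa$ on $J$, mode by mode. Since $(U,W)$ is an exact solution, the linearization of the cell equation on $\xi<0$ is likewise the first equation in \eqref{4.2}. Hence
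$$(\mathcal F'(0)\phi)_{jm}=T(j\lambda,|m|k,c)\big[(U-U')\phi_{jm}\big].$$
Multiplication by $U-U'$ is an isomorphism of $\bX$. By Lemma \ref{L4.5}(ii) and \eqref{4.4}, $\mathcal F'(0)$ is therefore an isomorphism between the subspaces of $\bX$ and $\bL_\gamma$ formed by the series with $j\ge2$ only.

By Lemma \ref{L4.3}, the eigenfunction from Lemma \ref{L4.5}(i) lies in $X_\gamma$. It provides $\phi_1\in\ker\mathcal F'(0)$, containing only $j=1$, with $\phi_1(0,y,\tau)=e^{\lambda\tau}\cos ky$. If $\phi_2$ contains only terms with $j\ge2$, then so does $\mathcal F(\theta\phi_1+\phi_2)$, because the indices $j$ add up under multiplication. The implicit function theorem thus gives a small solution $\phi=\theta_0\phi_1+\phi_2$ for some $\theta_0>0$.

\emph{Step 4. Conclusion.} For $\theta\le\theta_0/2$ we replace $e^{\lambda\tau}$ by $(\theta/\theta_0)e^{\lambda\tau}$ in all series, which amounts to a translation in $\tau$ and $x_1$. For $\tau\le0$ the resulting series converge geometrically, and they may be differentiated in $y$ and $\tau$ any number of times. The change of variables is bi-Lipschitz, and \eqref{4.6}--\eqref{4.8} hold with $h:=\phi(0,\cdot,\cdot)$. Also $|\psi|\le C\theta W$, so that $w>0$.

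The function $\nabla u^2$ is locally Lipschitz in $x$ and vanishes at the edge. Hence the first equation in \eqref{2.2} holds almost everywhere and in the sense of distributions on all of $\R^2$. The second one holds in the sense of distributions by construction, and then classically by Schauder theory.

For $c=0$ we have $\nu_{jm}=|m|k$. The bounds \eqref{4.9} follow from the definitions of $\bX$ and $\bY$, from the form of $\psi$ for $\xi>1$, and, for $\nabla^2w$, from interior Schauder estimates for $\Delta w=uw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Lemma \ref{L4.6} with $c>0$ and undo the scalings, under which $\lambda/k$ becomes $\lambda/(sk)$. This gives \eqref{1.5} and \eqref{1.6}. By \eqref{4.6} and \eqref{4.8}, on the line $x_1=st$ the function $u$ takes both the value $0$ and a value of at least $2\theta e^{\lambda t}/C$. This proves the last assertion.
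\end{proof}

\section{Large time behavior}

To prove Theorem \ref{T3}, we wrap the quasi-static solution around a large circle and supply just enough nutrient to drive it from $\tau=-A$ to $\tau=0$. We use the scaling \eqref{2.1} with $v_+=v_*$, so that $\delta=\delta_*$, and we put $\chi_*:=\chi v_*$.

Let $(\bar u,\bar w)$ be the solution from Lemma \ref{L4.6} with $c=0$. We fix $\theta<\frac14$ so small that $C_0\theta\le\frac18$ and $\bar u\le2$, and we let $A\ge1$ be given. For a large integer $m$ we set
$$N:=\frac mk,\qquad z:=|x|-N,\qquad y:=N\vartheta,$$
and we regard $\bar u$ and $\bar w$ as functions of $(z,y,\tau)$. In these coordinates
\begin{equation}\label{5.1}
\nabla=\Big(\partial_z,\ \frac{\partial_y}{1+z/N}\Big),\qquad\Delta=\partial_z^2+\frac{\partial_z}{N+z}+\frac{\partial_y^2}{(1+z/N)^2}.
\end{equation}
In this section, $C$ may depend on $A$ and $\chi_*$, and $C_N$ may also depend on $N$. No constant depends on $R$. We always take first $N$ and then $R\ge4N^2$ sufficiently large.

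Let $\zeta(z)\in[0,1]$ be a cutoff function with bounded derivatives, equal to $1$ for $|z|\le\frac N2-1$ and to $0$ for $|z|\ge\frac N2$. For $\tau\in[-A,0]$ and $|\varepsilon|\le\frac12$ define
\begin{gather*}
\hat u:=\zeta\bar u+(1-\zeta)\mathbf 1_{\{z<0\}},\qquad u^\varepsilon(z,y,\tau):=e^\varepsilon\hat u(z-\varepsilon,y,\tau),\\
\hat w:=\zeta(\bar w-z_+)+(1-\zeta)\mathbf 1_{\{z>0\}}w_\infty(\tau)+N\ln\max\{1,|x|/N\}.
\end{gather*}
The two kinks of $\hat w$ at $z=0$ cancel, so $\hat w\in W^{2,\infty}_{loc}(\R^2)$.

We also need a weight. Put $\omega:=1-\frac\gamma2$ and $\kappa:=\frac k2$. Choose $X>1$ such that $\bar u\ge\frac{1+\omega}2$ for $z\le1-X$, and set $\underline u:=\omega\mathbf 1_{\{z\le-X\}}$. Define
$$Z(z):=\begin{cases}e^{-3\omega N/4}\cosh\big(\omega(z+\frac{3N}4)_+\big),&z\le-X,\\[2pt]
Z(-X)+\kappa^{-1}Z'(-X)\big(1-e^{-\kappa(z+X)}\big),&z>-X,\end{cases}
\qquad Z_0:=Z\min\{1,e^{-\kappa z}\}.$$

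\begin{lemma}\label{L5.1}
We have $0\le Z'\le Z\le C$. Almost everywhere in $\R^2$,
\begin{gather}
-\Delta Z+\underline uZ\ge Z_0/C,\qquad|\Delta\hat w-\hat u\hat w|\le CZ_0/N,\qquad|\hat w_\tau|\le C,\label{5.2}\\
\Big|u^\varepsilon_\tau-\frac\delta2\nabla\cdot\big(\hat w\nabla(u^\varepsilon)^2\big)-u^\varepsilon\hat w\Big|\le C\Big(|\varepsilon|+\frac1N\Big),\qquad|\nabla u^\varepsilon|+Z|\Delta(u^\varepsilon)^2|\le C.\label{5.3}
\end{gather}
Moreover, $|\hat w|+|\nabla\hat w|\le CZ$ for $z\le4$, and $\partial_\varepsilon u^\varepsilon\ge1/C$ in $\{u^\varepsilon>0\}$.
\end{lemma}

\begin{proof}
On $[-\frac{3N}4,5]$ we have $Z\asymp e^{\omega z}$, and $Z'(-X)\asymp1$. For $z<-X$,
$$-\Delta Z+\underline uZ\ge(\omega-\omega^2-4/N)Z,$$
while for $z>-X$ the left-hand side equals $Z'(-X)e^{-\kappa(z+X)}(\kappa-1/|x|)$. This gives the assertions on $Z$.

For $|z|\le\frac N2+1$, the coefficients in \eqref{5.1} differ from the flat ones by $O((1+|z|)/N)$. The logarithm in $\hat w$ is harmonic, and for $0\le z\le4$ it differs from $z$ by $O(1/N)$ in $C^1$. By \eqref{4.9}, the residual $\Delta\hat w-\hat u\hat w$ is therefore at most $C\frac{1+|z|}N\min\{e^z,e^{-kz}\}$. This also covers the cutoff zones, where $|z|\asymp N$. For $|z|>\frac N2$ the residual vanishes. Hence \eqref{5.2} holds.

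The pair $(\bar u,\bar w)(z-\varepsilon,y,\tau)$ solves the flat cell equation exactly, and by \eqref{4.9} each term of that equation is $O(e^{\gamma z})$. Inserting the factor $e^\varepsilon$ and undoing the shift of $\bar w$ change these terms by $O(|\varepsilon|e^{\gamma z})$. The curvature, the logarithm and the cutoff change them by $O(\frac{1+|z|}Ne^{\gamma z})$. For $z<-\frac N2-1$, $u^\varepsilon$ is constant and $\hat w=0$. This proves the first inequality in \eqref{5.3}. The remaining assertions follow from \eqref{4.8}, \eqref{4.9} and $\omega+\gamma>1$.
\end{proof}

We now choose the data and the time scale:
\begin{equation}\label{5.4}
u_0:=\hat u(\cdot,-A),\qquad v_0:\equiv\frac{2AN}{R^2},\qquad\sigma:=\frac2{R^2\ln R},\qquad\tau(t):=-Ae^{-\sigma t},\qquad\varrho:=\tau'.
\end{equation}
Thus $\int_{B_R}v_0=2\pi AN$ and $\int_0^\infty\varrho=A$. From now on, $\hat u$, $u^\varepsilon$ and $\hat w$ are evaluated at $\tau(t)$.

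To construct the solution, we replace $u^2$ in the taxis term of \eqref{2.1} by a smooth function $S(u)$ with $S(u)=u^2$ for $u\le4$ and $S(u)=0$ for $u\ge5$. We approximate $u_0$ uniformly by smooth positive functions which are uniformly Lipschitz and constant near $\partial B_R$. Local classical solutions $(u_i,v_i)$ exist as in \cite[Lemma 2.1]{WNARWA}, and by comparison $v_i\le v_0$ and $u_i\le5e^{v_0t}$. On bounded time intervals, $1/v_i$ and $\nabla v_i$ are therefore uniformly bounded. The H\"older estimates of \cite{PorzioVespri} for bounded solutions of equations of porous medium type then apply to $u_i$, and Schauder theory \cite{LSU} bounds $v_i$ in some $C^{2+\alpha,1+\alpha/2}$. In particular, $u_i$ stays positive and the solutions are global. Testing by $u_i$ bounds $\nabla u_i^{3/2}$ in $L^2$ on bounded time intervals.

Along a subsequence we thus have $u_i\to u$ uniformly and $v_i\to v$ in $C^{2,1}$, locally in time. Once we know that $u\le4$, the limit is a continuous weak solution of \eqref{2.1}.

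Put $\|E\|_Z:=\sup_{\{z\le3\}}(|E|+|\nabla E|)/Z$ and
$$G(t):=\|v-\varrho\hat w\|_Z+\sup_{\{z\le3\}}(v+|\nabla v|)\cdot\sup_{\{z\le3\}}(|\nabla v|+|\Delta v|).$$
With a large constant $C_1$, independent of $N$ and $R$, let $\varepsilon(t)$ be the increasing solution of
\begin{equation}\label{5.5}
\varepsilon'=C_1(\varrho\varepsilon+G),\qquad\varepsilon(0)=1/N.
\end{equation}
Fix $\varepsilon_0\in(0,\frac\theta8]$ with $e^{-\varepsilon_0}\frac{1+\omega}2\ge\omega$, and let $[0,T^*)$ be the maximal interval on which $\varepsilon<\varepsilon_0$. We shall show that $T^*=\infty$.

\begin{lemma}\label{L5.2}
For $t<T^*$ we have $u^{-\varepsilon(t)}\le u\le u^{\varepsilon(t)}$. In particular,
\begin{equation}\label{5.6}
\underline u\le u\le4,\qquad|u-\hat u|\le C\varepsilon,\qquad u=0\ \hbox{ for }z\ge2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Pf:=f_t-\delta\nabla\cdot(\frac12v\nabla f^2-\chi_*S(f)v\nabla v)-fv$, and take $f:=u^{\varepsilon(t)}\le4$. Then $\mathcal Pf=0$ almost everywhere in $\{f=0\}$. In $\{f>0\}$, Lemma \ref{L5.1} and $\varepsilon\ge1/N$ give
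$$\mathcal Pf\ge\varepsilon'/C-C(\varrho\varepsilon+G)\ge0$$
if $C_1$ is large. Let $\mathcal P_i$ be the same operator with $v_i$ in place of $v$. We subtract the equations for $u_i$ and $f$ and test by $\min\{1,g_+/\iota\}$, where $g:=u_i^2-f^2$ and $\iota>0$. Since $|S(u_i)-S(f)|\le C|g|$, Young's inequality shows that the flux terms contribute at most a multiple of $\iota$. Letting $\iota\to0$, we get
$$\frac d{dt}\int_{B_R}(u_i-f)_+\le v_0\int_{B_R}(u_i-f)_++\int_{B_R}(\mathcal P_if)_-.$$
The last term tends to zero as $i\to\infty$, and $u_0\le f(\cdot,0)$. Hence $u\le f$ by Gronwall's lemma. The lower bound is proved in the same way.
\end{proof}

In turn, the control of $u$ yields control of the nutrient. It is essential that the constant in front of $\varrho\varepsilon$ below does not depend on $N$.

\begin{lemma}\label{L5.3}
There is a function $g\ge0$ with $\int_0^\infty g\le C_N/\ln R$ such that
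$$\|v-\varrho\hat w\|_Z\le C\varrho\varepsilon+g\qquad\hbox{for all }t<T^*.$$
\end{lemma}

\begin{proof}
The function $E:=v-\varrho\big(\hat w-\frac{N|x|^2}{2R^2}\big)$ satisfies the homogeneous Neumann condition on $\partial B_R$. Since $\varrho'=-\sigma\varrho$ and $2N/R^2=\sigma N\ln R$, we have
\begin{align*}
E_t-\Delta E+uE=-\varrho\Big\{&(u-\hat u)\hat w+(\hat u\hat w-\Delta\hat w)\\
&+\sigma(N\ln R-\hat w)+\varrho\hat w_\tau+(\sigma-u)\frac{N|x|^2}{2R^2}\Big\}.
\end{align*}
Let $\Gamma(x):=\ln\big(eR/\max\{1,|x|\}\big)\ge1$. Then
$$|N\ln R-\hat w|\le C_N\Gamma,\qquad\sigma\Gamma\le\frac C{R^2},\qquad\int_{B_R}\sigma\Gamma\le\frac C{\ln R},$$
and $\sigma\Gamma\ge R^{-2}$ on the support of $u$. Hence \eqref{5.2} and \eqref{5.6} give
\begin{equation}\label{5.7}
|E_t-\Delta E+uE|\le C\varrho\varepsilon Z_0+C_N\varrho\sigma\Gamma,\qquad|E(\cdot,0)|+|\nabla E(\cdot,0)|\le C_N\sigma\Gamma.
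\end{equation}

Let $F>0$ solve the Neumann problem
$$F_t-\Delta F+\underline uF=\varrho\sigma\Gamma,\qquad F(\cdot,0)=\sigma\Gamma.$$
We have $u\ge\underline u$, $Z'\ge0$ and $(\varrho\varepsilon)'\ge-\sigma\varrho\varepsilon$. By \eqref{5.2} and the comparison principle,
\begin{equation}\label{5.8}
|E|\le C\varrho\varepsilon Z+C_NF.
\end{equation}

Integrating the equation for $F$ gives $\omega\int_0^\infty\int_{B_1}F\le C/\ln R$. Let $F^*(t)$ be the supremum of $F$ over $B_{2N}\times[(t-1)_+,t]$. For $t\le2$ we have $F^*\le CR^{-2}$. For $t\ge2$, the parabolic Harnack inequality (\cite{AronsonSerrin}) gives
$$F^*(t)\le C_N\Big(\int_{B_1}F(\cdot,t+1)+R^{-2}\varrho(t)\Big).$$
Therefore $\int_0^\infty F^*\le C_N/\ln R$.

Finally, the values of $Z$ on any unit ball are comparable. So \eqref{5.7}, \eqref{5.8} and interior gradient estimates on unit cylinders prove the lemma with
$$g:=C_N\big(F^*+R^{-2}\varrho+R^{-2}\mathbf 1_{\{t\le1\}}\big).\qedhere$$
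\end{proof}

It remains to control the taxis term, for which we need a bound on $\Delta v$. As in \cite{WTAMS,HDLW}, we combine an elliptic-type Harnack inequality with a change of time. Here the constants must be independent of the size of the domain.

\begin{lemma}\label{L5.4}
Let $V(t):=\sup_{B_{2N}}v(\cdot,t)$. For $t<T^*$ we have
\begin{equation}\label{5.9}
V(t)\le C_N\inf_{B_{2N}}v(\cdot,t)\qquad\hbox{and}\qquad\sup_{\{z\le3\}}(|\nabla v|+|\Delta v|)\le C_NR^{-2}.
\end{equation}
Moreover, $u$ is uniformly H\"older continuous as a function of $x$ and $t':=\int_0^tV$.
\end{lemma}

\begin{proof}
Write $r:=|x|$ and $r_0:=N+2$. By \eqref{5.6}, the angular mean $\bar v(r,t)$ solves the radial heat equation for $r>r_0$. Hence $f:=\bar v/\ln(r/r_0)$ satisfies
$$f_t=f_{rr}+\mathsf b f_r,\qquad\mathsf b:=\frac1r+\frac2{r\ln(r/r_0)},\qquad \mathsf b'<0.$$
The derivative $f_r$ is negative near $r_0$, at $r=R$ and at $t=0$. By the maximum principle, $f_r\le0$. Comparing with $r=r_0+1$, we obtain $\bar v(r,t)\le C_N(1+r)V(t)$ for all $r\le R$.

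The weight $\varphi(x):=e^{-R}\cosh\big(\sqrt{1+R^2}-\sqrt{1+|x|^2}\big)$ satisfies the Neumann condition, $\varphi\asymp e^{-|x|}$ and $\Delta\varphi\le C\varphi$. Hence $\frac d{dt}\int v\varphi\le C\int v\varphi$. For $t\ge2$, local boundedness of subsolutions and the parabolic Harnack inequality now give
$$V(t)\le C_N\int_{t-1}^t\int_{B_{3N}}v\le C_N\int_{B_R}v(\cdot,t-1)\varphi\le C_NV(t-1)\le C_N\inf_{B_{2N}}v(\cdot,t).$$
For $t\le2$ we simply have $e^{-8}v_0\le v\le v_0$. Interior estimates also give $|\nabla v|\le Cv_0$ in $B_{2N}$ for all $t<T^*$.

In the time variable $t'$, the function $u$ solves
$$u_{t'}=\delta\nabla\cdot(\tilde vu\nabla u-\chi_*u^2\tilde v\nabla v)+u\tilde v\qquad\hbox{in }B_{2N},\qquad \tilde v:=\frac vV\in[C_N^{-1},1].$$
It is bounded by $4$, vanishes for $z\ge2$, and has Lipschitz initial data. By \cite{PorzioVespri}, it is H\"older continuous in $(x,t')$, with an exponent and a constant independent of $R$ and of time. Therefore $uv$ is bounded by $C_Nv_0$ in a spatial H\"older norm, uniformly in $t$. The interior estimate for the heat equation, which requires H\"older continuity of the source in $x$ only, yields $|\Delta v|\le C_Nv_0$ for $z\le3$.
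\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas \ref{L5.1} and \ref{L5.3}, $v+|\nabla v|\le C(\varrho+g)$ for $z\le3$. Together with Lemma \ref{L5.4} and \eqref{5.5}, this shows that
$$\varepsilon'\le C\varrho\varepsilon+Cg+C_NR^{-2}(\varrho+g)\qquad\hbox{on }(0,T^*).$$
Since $\int_0^\infty\varrho=A$, Gronwall's lemma gives
$$\varepsilon(t)\le e^{CA}\Big(\frac1N+\frac{C_N}{\ln R}\Big)\le\frac{\varepsilon_0}2$$
if first $N$ and then $R$ are large. Hence $T^*=\infty$. In particular $u\le4$, so $(u,v)$ is a global continuous weak solution. It is unique by \cite{WUnique}.

Since $u\ge\underline u\not\equiv0$, $v$ converges to zero uniformly. By \eqref{5.9} we have $V\le C_N(\varrho+g)$, so the time $t'$ has a finite limit as $t\to\infty$. Lemma \ref{L5.4} then shows that $u$ converges uniformly to some $u_\infty$. As $\tau(t)\to0$, Lemma \ref{L5.2} gives
$$e^{-\theta/8}\,\hat u\big(z+\tfrac\theta8,y,0\big)\le u_\infty\le e^{\theta/8}\,\hat u\big(z-\tfrac\theta8,y,0\big).$$
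By \eqref{4.6}, $|h(y,0)-\theta\cos m\vartheta|\le\theta/8$, and \eqref{1.8} follows. On the circle $|x|=N$, the function $u_\infty$ vanishes where $\cos m\vartheta=-1$. By \eqref{4.8}, it is at least $\theta/(2C_0)$ where $\cos m\vartheta=1$. This gives the last assertion of the theorem with $\theta'=\theta/(4C_0)$.

Finally, by \eqref{4.6} and \eqref{4.7}, the edge of $\{u_0>0\}$ lies within $2\theta e^{-\lambda A}$ of the circle of radius $R_0:=N-A$. Also, $u_0$ differs by at most $C_0\theta e^{-\lambda A}$ from the radial function $\zeta U(z+A)+(1-\zeta)\mathbf 1_{\{z<0\}}$. The constants $\theta$, $C_0$, $k$ and $\lambda$ depend neither on $A$ nor on $\chi$. Choosing $A$ large in terms of $\eta$ and returning to the original units, which depend only on $\ell$, we obtain \eqref{1.7}.
\end{proof}

\end{document}
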